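\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\I{{\cal I}}
\def\O{{\cal O}}
\def\L{{\bf L}}
\def\ve{\varepsilon}
\def\dm{\diamondsuit}
\def\v{\par\medskip\noindent}
\def\endproof{\hfill$\square$\par\medskip}

\begin{document}
\title{\bf A Short Proof of the Vanishing Buffer Limit\\ for Traffic Flow at an Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Nordli proved that, at a road junction with a buffer, the solution with
Riemann data is asymptotic to a self-similar solution given by an explicit Riemann
solver. We give a short proof, based on one differential inequality for a truncation
of the queue length. The argument also shows that the $\L^1$ distance between the two
solutions is bounded, uniformly in time, by a constant multiple of the buffer size.
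\end{abstract}

\section{Introduction}

In the model of Lighthill, Whitham and Richards \cite{LW,R}, the density of cars along
a road obeys a scalar conservation law
\[
\rho_t+f(\rho)_x~=~0.
\]
Where several roads meet, these equations have to be coupled. One way of doing so is
to prescribe a Riemann solver at the junction \cite{CGP,HR}, but the resulting Cauchy
problem may have several solutions if the data are merely measurable \cite{BY}. Another
way, which leads to a well posed problem, was proposed by Bressan and Nguyen \cite{BN}.
Cars first enter a buffer of size $M$, at a rate limited by the room left in it, and
wait there for the exit they have chosen.

The two descriptions were linked by Bressan and Nordli \cite[Theorem~2]{BNo}. For
initial densities constant on each road, they showed that the solution with buffer is
at $\L^1$ distance $o(t)$, as $t\to\infty$, from the self-similar solution given by a
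{\it Limit Riemann Solver}. By rescaling, this identifies the limit of a vanishing
buffer. A solver of the same form, with priorities proportional to the road capacities,
had appeared in the work of Jin \cite{J}.

The proof in \cite{BNo}, the only one known to us, goes through the limit of the queue
length. An inductive construction gives successive times after which certain incoming
roads are free of congestion. Upper and lower asymptotic bounds on the queue follow,
the lower one being proved separately for a free and for a congested exit. A further
step covers the case where no exit is saturated.

The purpose of this note is to show that this asymptotic analysis can be dispensed with.
We compare the boundary fluxes of the two solutions on an arbitrary fixed interval
$[0,T]$, by means of two observations.
\begin{itemize}
\item[(i)] An incoming flux falls short of its self-similar value only while the queue
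is above a certain threshold. Integrating the queue equation over these times gives
a triangular system of linear inequalities for the total shortfalls.
\item[(ii)] Conservation of cars then bounds all remaining errors in terms of these
shortfalls.
\end{itemize}
The outcome is an explicit bound, independent of $T$, in place of $o(T)$.

Some ingredients come from \cite{BNo}: the ordering of the incoming roads by their
thresholds, the use of a saturated exit, and the three facts about a single road
collected in Lemma~1 below. We prove these facts anew, so that the argument relies only
on Kruzhkov's inequality \cite{K}. The new ingredient is the inequality (\ref{key}),
together with its use in (i) and (ii). As in \cite{BNo}, only Riemann data are considered.

\section{Statement of the main results}

Let $\I=\{1,\dots,m\}$ label the incoming roads, parameterized by $x<0$, and
$\O=\{m+1,\dots,m+n\}$ the outgoing ones, parameterized by $x>0$. Throughout,
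$i$ and $\ell$ range over $\I$, $j$ over $\O$, and $k$ over $\I\cup\O$. We write
$z_+=\max\{z,0\}$. On road $k$ the density solves
\begin{equation}\label{cl}
(\rho_k)_t+f_k(\rho_k)_x~=~0,\qquad\qquad \rho_k(0,x)~=~\rho_k^\dm\in[0,\rho_k^{jam}[\,,
\end{equation}
where $\rho_k^\dm$ is a constant and
\begin{equation}\label{fk}
f_k\in{\cal C}^2,\qquad f_k(0)=f_k(\rho_k^{jam})=0,\qquad f_k''<0\quad\hbox{on }[0,\rho_k^{jam}].
\end{equation}
The flux $f_k$ attains its maximum $f_k^{max}$ at a single point $\rho_k^{max}$. The
largest fluxes that an incoming road can deliver and an outgoing road can receive are
\[
\omega_i(\rho)\doteq f_i\bigl(\min\{\rho,\rho_i^{max}\}\bigr),\qquad
\omega_j(\rho)\doteq f_j\bigl(\max\{\rho,\rho_j^{max}\}\bigr),
\]
and we set $\omega_k^\dm\doteq\omega_k(\rho_k^\dm)$. The junction is described by the
buffer size $M>0$, the priorities $c_i>0$, and the constant fractions $\theta_{ij}\ge0$ of
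drivers passing from road $i$ to road $j$. These satisfy
\begin{equation}\label{par}
\sum_j\theta_{ij}=1,\qquad\qquad c_iM>f_i^{max}\qquad\qquad\hbox{for all } i\in\I.
\end{equation}

A solution of the problem with buffer consists of entropy solutions $\rho_k$ of
(\ref{cl}) and Lipschitz queue lengths $q_j(t)\ge 0$, coupled by the conditions (SBJ)
below. As usual, $\rho_k$ takes values in $[0,\rho_k^{jam}]$, is continuous in time into
$\L^1_{loc}$, and has a limit $\bar\rho_k(t)$ as $x\to0$ for a.e.~$t$. Call
\[
g_k(t)\doteq f_k(\bar\rho_k(t)),\qquad \bar\omega_k(t)\doteq\omega_k(\bar\rho_k(t)),\qquad
s(t)\doteq M-\sum_jq_j(t).
\]
Thus $g_k$ is the boundary flux and $s$ is the room left in the buffer.

\v
{\bf (SBJ) Single Buffer Junction.} {\it For a.e.~$t>0$,
\begin{align}
g_i&~=~\min\{\bar\omega_i,\ c_is\},\label{in}\\
g_j&~=~\begin{cases}\bar\omega_j&\hbox{if } q_j>0,\\
\min\bigl\{\bar\omega_j,\ \sum_i\theta_{ij}g_i\bigr\}&\hbox{if } q_j=0,\end{cases}\label{out}\\
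\dot q_j&~=~\sum_i\theta_{ij}g_i-g_j\,.\label{que}
\end{align}}%
Existence and uniqueness are established in \cite{BN}. Our estimates apply to any solution.

\v
{\bf (LRS) Limit Riemann Solver.} {\it Let
\[
\bar s~\doteq~\max\Bigl\{\sigma\in[0,M]\,;~~\sum_i\theta_{ij}\min\{c_i\sigma,\omega_i^\dm\}\le\omega_j^\dm
\quad\hbox{for all } j\in\O\Bigr\}.
\]
The boundary fluxes are the constants
\begin{equation}\label{lrs}
\hat g_i~\doteq~\min\{c_i\bar s,\ \omega_i^\dm\},\qquad\qquad \hat g_j~\doteq~\sum_i\theta_{ij}\hat g_i\,.
\end{equation}}%
Since $0\le\hat g_k\le\omega_k^\dm$, on each road there is a self-similar entropy solution
$\hat\rho_k$ of (\ref{cl}) with boundary flux $\hat g_k$. It is constant if
$\hat g_k=f_k(\rho_k^\dm)$. Otherwise it is the shock or rarefaction joining $\rho_k^\dm$ to
the boundary state with flux $\hat g_k$ that is $\ge\rho_k^{max}$ on an incoming road, and
$\le\rho_k^{max}$ on an outgoing road. By (\ref{par}) and the maximality of $\bar s$,
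\begin{equation}\label{alt}
\begin{array}{l}
\hbox{if $\bar s=M$, then $\hat g_i=\omega_i^\dm$ for every $i\in\I$;}\\[1mm]
\hbox{if $\bar s<M$, then $\hat g_{j^*}=\omega_{j^*}^\dm$ for some $j^*\in\O$.}
\end{array}
\end{equation}

\v
{\bf Theorem 1.} {\it Assume (\ref{fk}), (\ref{par}), and $\theta_{ij}>0$ for all $i,j$. Set
\[
\theta_*\doteq\min_{i,j}\theta_{ij},\qquad\qquad\lambda\doteq1+1/\theta_*\,.
\]
Let $(\rho_k,q_j)$ solve (\ref{cl}) and (SBJ), with any initial queues such that
$\sum_jq_j(0)<M$. Then for every $T\ge0$
\begin{equation}\label{main}
\sum_k\bigl\|\rho_k(T,\cdot)-\hat\rho_k(T,\cdot)\bigr\|_{\L^1}~\le~2\lambda^{m+1}M,
\end{equation}
each norm being taken over the corresponding road.}

\v
Dividing (\ref{main}) by $T$ and letting $T\to\infty$, one obtains Theorem~2 of \cite{BNo}.
The vanishing buffer limit follows as well, with a rate.

\v
{\bf Corollary.} {\it In the same setting, let $\rho_k^\ve$ be the densities obtained when
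$M$, $c_i$, $q_j(0)$ are replaced by $\ve M$, $c_i/\ve$, $\ve q_j(0)$, with $\ve>0$. Then
\[
\sup_{T\ge0}~\sum_k\bigl\|\rho^\ve_k(T,\cdot)-\hat\rho_k(T,\cdot)\bigr\|_{\L^1}~\le~2\lambda^{m+1}M\ve.
\]}

\noindent{\bf Proof of the Corollary.} The replacement preserves (\ref{par}) and turns
$\bar s$ into $\ve\bar s$. Hence the fluxes (\ref{lrs}) do not change, and Theorem~1
applies with the same $\hat\rho_k$. \endproof

\section{The Riemann problem on a single road}

The following lemma makes no use of the junction conditions.

\v
{\bf Lemma 1.} {\it For every road $k$ and every $T>0$,
\begin{align}
\bar\omega_k(t)&~\ge~\omega_k^\dm\qquad\hbox{for a.e. } t>0,\label{L1}\\
\int_0^Tg_k(t)\,dt&~\le~\omega_k^\dm\,T,\label{L2}\\
\bigl\|\rho_k(T,\cdot)-\hat\rho_k(T,\cdot)\bigr\|_{\L^1}&~\le~\int_0^T|g_k(t)-\hat g_k|\,dt.\label{L3}
\end{align}}

\noindent{\bf Proof.} {\bf 1.} Replacing $\rho(t,x)$ by $\rho^{jam}-\rho(t,-x)$ and
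$f(\cdot)$ by $f(\rho^{jam}-\cdot)$ turns an outgoing road into an incoming one, with
the same $g$, $\hat g$, $\bar\omega$, $\omega^\dm$. We thus consider an incoming road and
omit its index.

By Kruzhkov's inequality \cite{K}, any two entropy solutions $u,v$ with values in
$[0,\rho^{jam}]$ satisfy
\[
\partial_t(u-v)_++\partial_x\Phi(u,v)~\le~0,\qquad\qquad
\Phi(u,v)\doteq{\bf 1}_{\{u>v\}}\bigl(f(u)-f(v)\bigr),
\]
in the sense of distributions on $\{t>0,\,x<0\}$. The function $\Phi$ is continuous, and
$|\Phi|\le L(u-v)_+$ with $L=\max|f'|$. Integrate over the trapezoid $0<t<T$,
$-R-L(T-t)<x<-\delta$, whose slanted side gives a term of favorable sign, and let
$\delta\to0$, $R\to\infty$. If $u\le v$ at $t=0$ and $\bar u,\bar v$ are the boundary traces, we get
\begin{equation}\label{kato}
0~\le~\int_{-\infty}^0(u-v)_+(T,x)\,dx~\le~-\int_0^T\Phi(\bar u(t),\bar v(t))\,dt.
\end{equation}

\noindent{\bf 2.} Take $u\equiv\kappa\doteq\min\{\rho^\dm,\rho^{max}\}$ and $v=\rho$. Since $f$
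is strictly increasing on $[0,\kappa]$, the integrand $\Phi(\kappa,\bar\rho)$ is positive
where $\bar\rho<\kappa$, and zero elsewhere. Therefore $\bar\rho\ge\kappa$ a.e. As $\omega$ is
nondecreasing and $\omega(\kappa)=\omega^\dm$, this gives (\ref{L1}).

If $\rho^\dm\ge\rho^{max}$, then $\omega^\dm=f^{max}$ and (\ref{L2}) is trivial. Otherwise
$\bar\rho\ge\kappa=\rho^\dm$, so that $\Phi(\bar\rho,\rho^\dm)=g-\omega^\dm$, and (\ref{L2})
follows from (\ref{kato}) with $u=\rho$, $v\equiv\rho^\dm$.

Finally, (\ref{L3}) is obtained by adding the inequalities (\ref{kato}) for the pairs
$(\rho,\hat\rho)$ and $(\hat\rho,\rho)$. \endproof

\section{Proof of Theorem 1}

Fix $T>0$, and define the deficit and the excess of road $k$ as
\[
D_k~\doteq~\int_0^T(\hat g_k-g_k)_+\,dt,\qquad\qquad E_k~\doteq~\int_0^T(g_k-\hat g_k)_+\,dt.
\]
By (\ref{L3}), it suffices to bound $\sum_k(D_k+E_k)$. We bound in turn the incoming
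deficits, the incoming excesses, and the outgoing terms.

Since $g_i\ge0$, (\ref{in}) gives $s\ge0$, that is, $\sum_jq_j\le M$. From (\ref{L1}) and
(\ref{L2}) we have
\begin{gather}
\bar\omega_k~\ge~\hat g_k\quad\hbox{a.e.},\label{A}\\
\hat g_k=\omega_k^\dm\quad\Longrightarrow\quad E_k\le D_k\,.\label{B}
\end{gather}
Moreover, integrating (\ref{que}) and using $\hat g_j=\sum_i\theta_{ij}\hat g_i$,
\begin{equation}\label{C}
\sum_i\theta_{ij}(E_i-D_i)~=~E_j-D_j+q_j(T)-q_j(0).
\end{equation}

\v
{\bf 1.} Set $r_i\doteq\hat g_i/c_i=\min\{\bar s,\,\omega_i^\dm/c_i\}$, and number the incoming
roads so that $r_1\le\dots\le r_m$. Given $\ell\in\I$, consider the Lipschitz function
\[
w(t)~\doteq~\bigl(r_\ell-s(t)\bigr)_+~\in~[0,M].
\]
We claim that, for a.e.~$t$,
\begin{equation}\label{key}
\dot w+\theta_*(\hat g_\ell-g_\ell)_+~\le~\sum_{i:\ r_i<r_\ell}(g_i-\hat g_i)_+\,.
\end{equation}
Recall that a Lipschitz function has zero derivative a.e.~on the set where it vanishes.

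Where $w=0$ we have $c_\ell s\ge\hat g_\ell$, hence $g_\ell\ge\hat g_\ell$ by (\ref{in}) and
(\ref{A}). So the left side of (\ref{key}) vanishes a.e.~on this set.

Where $w>0$ we have $s<r_\ell\le M$, so the set $J=\{j\,;~q_j(t)>0\}$ is not empty.
For $j\in J$, (\ref{out}) and (\ref{A}) give $g_j\ge\hat g_j$. Hence, by (\ref{que}),
\[
\dot w~=~\sum_{j\in J}\dot q_j~\le~\sum_i\Theta_i\,(g_i-\hat g_i),\qquad\qquad
\Theta_i\doteq\sum_{j\in J}\theta_{ij}\in[\theta_*,1].
\]
The terms with $r_i\ge r_\ell$ are negative, because $g_i\le c_is<c_ir_i=\hat g_i$.
Discarding all of them except the one with $i=\ell$, we obtain (\ref{key}).

If $r_i<r_\ell$, then $i<\ell$ and $r_i<\bar s$. Thus $\hat g_i=\omega_i^\dm$, and $E_i\le D_i$
by (\ref{B}). Integrating (\ref{key}) over $[0,T]$ therefore yields
\[
\theta_*D_\ell~\le~M+\sum_{i<\ell}D_i\,,\qquad\qquad\ell=1,\dots,m.
\]
In other words, adding $D_\ell$ to the sum $M+\sum_{i<\ell}D_i$ multiplies it by at most
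$\lambda$. Consequently
\begin{equation}\label{D}
M+\sum_iD_i~\le~\lambda^mM.
\end{equation}

\v
{\bf 2.} Next, we check that
\[
\theta_*\sum_iE_i~\le~M+\sum_iD_i\,.
\]
If $\bar s=M$, this holds because $E_i\le D_i$ for every $i$, by (\ref{alt}) and (\ref{B}).
If $\bar s<M$, the same two statements give $E_{j^*}\le D_{j^*}$, and it suffices to take
$j=j^*$ in (\ref{C}). Together with (\ref{D}), this proves
\begin{equation}\label{E}
M+\sum_i(D_i+E_i)~\le~\lambda^{m+1}M.
\end{equation}

\v
{\bf 3.} By (\ref{out}) and (\ref{A}) we have $g_j\ge\min\{\hat g_j,\sum_i\theta_{ij}g_i\}$, whence
\[
(\hat g_j-g_j)_+~\le~\sum_i\theta_{ij}(\hat g_i-g_i)_+\,.
\]
Integrating and summing over $j$ gives $\sum_jD_j\le\sum_iD_i$. In turn, the sum of the
identities (\ref{C}) gives $\sum_jE_j\le M+\sum_iE_i$. By (\ref{E}) we conclude that
\[
\sum_k(D_k+E_k)~\le~M+2\sum_i(D_i+E_i)~\le~2\lambda^{m+1}M.
\]
In view of (\ref{L3}), this is (\ref{main}). \endproof

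\v
{\bf Remark 1.} The companion result \cite[Theorem~1]{BNo} states that, even if some
$\theta_{ij}$ vanish, suitable initial queues make $\rho_k=\hat\rho_k$. For completeness we
recall the verification. Keep all queues equal to zero, except $q_{j^*}\equiv M-\bar s$ if
$\bar s<M$, so that $s\equiv\bar s$. The trace of $\hat\rho_k$ satisfies
$\bar\omega_k\ge\omega_k^\dm$ by (\ref{L1}). Equality holds when $\hat g_k=\omega_k^\dm$, since
then either $\hat\rho_k$ is constant or $\omega_k^\dm=f_k^{max}$. Hence
(\ref{in})--(\ref{que}) hold with $g_k=\hat g_k$, and uniqueness gives the result.

\v
{\bf Remark 2.} The linear dependence on $M$ in (\ref{main}) is optimal. If all roads are
initially empty, then $\hat\rho_k\equiv0$, while the buffer eventually empties into the
outgoing roads. For large $T$ the left side of (\ref{main}) thus equals $\sum_jq_j(0)$,
which can be arbitrarily close to $M$. We make no such claim for the factor $2\lambda^{m+1}$.

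\begin{thebibliography}{99}

\bibitem{BN} A.~Bressan and K.~T.~Nguyen, Conservation law models for traffic flow on a
network of roads, {\it Netw. Heterog. Media} {\bf 10} (2015), 255--293.

\bibitem{BNo} A.~Bressan and A.~Nordli, The Riemann solver for traffic flow at an
intersection with buffer of vanishing size, {\it Netw. Heterog. Media} {\bf 12} (2017),
173--189. Theorem numbers and comparisons refer to the version arXiv:1512.03269.

\bibitem{BY} A.~Bressan and F.~Yu, Continuous Riemann solvers for traffic flow at a
junction, {\it Discrete Contin. Dyn. Syst.} {\bf 35} (2015), 4149--4171.

\bibitem{CGP} G.~M.~Coclite, M.~Garavello, and B.~Piccoli, Traffic flow on a road network,
{\it SIAM J. Math. Anal.} {\bf 36} (2005), 1862--1886.

\bibitem{HR} H.~Holden and N.~H.~Risebro, A mathematical model of traffic flow on a network
of unidirectional roads, {\it SIAM J. Math. Anal.} {\bf 26} (1995), 999--1017.

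\bibitem{J} W.-L.~Jin, A Riemann solver for a system of hyperbolic conservation laws at a
general road junction, arXiv:1204.6727 (2012).

\bibitem{K} S.~N.~Kruzhkov, First order quasilinear equations in several independent
variables, {\it Math. USSR Sbornik} {\bf 10} (1970), 217--243.

\bibitem{LW} M.~J.~Lighthill and G.~B.~Whitham, On kinematic waves II. A theory of traffic
flow on long crowded roads, {\it Proc. Roy. Soc. London Ser. A} {\bf 229} (1955), 317--345.

\bibitem{R} P.~I.~Richards, Shock waves on the highway, {\it Oper. Res.} {\bf 4} (1956), 42--51.

\end{thebibliography}
\end{document}
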